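\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title[Ces\`aro spaces and fixed points]{Abstract Ces\`aro spaces and the weak fixed point property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Ces\`aro function spaces $Ces_p(I)$, $1<p<\infty$, on $I=[0,1]$ and on $I=[0,\infty)$ have the weak fixed point property for nonexpansive maps, although they contain almost isometric copies of $L^1$. The proof rests on a rigidity theorem for fixed point free maps, valid in the optimal domain of every positive kernel operator acting into a uniformly monotone space. For abstract Ces\`aro spaces $CX$ over a uniformly monotone symmetric space $X$ it gives a complete answer: $CX$ fails the weak fixed point property exactly when it contains an isometric copy of $L^1[0,1]$. Symmetry cannot be omitted. We construct a Ces\`aro space which fails the property and does not contain even the two-dimensional space $l^1_2$ isometrically.
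\end{abstract}

\section{Introduction}

In 1981 Alspach \cite{Al81} found a weakly compact convex subset of $L^1[0,1]$ with a nonexpansive self-map that has no fixed point. A Banach space in which this cannot happen is said to have the \emph{weak fixed point property} (w-FPP). Maurey \cite{Ma81} proved that reflexive subspaces of $L^1$ have it. Elton, Lin, Odell and Szarek \cite{ELOS83} extended his argument to uniformly monotone Banach lattices in which $l^1$ is not finitely representable. For variable Lebesgue spaces, Dom\'inguez Benavides and Jap\'on \cite{DJ21} showed that an isometric copy of $L^1[0,1]$ is the only obstruction. In 2026 the w-FPP was announced for all reflexive spaces \cite{OA26} and for all spaces isomorphic to $c_0$ \cite{C026}.

Fixed points have long been one of the motives for studying the geometry of Ces\`aro spaces. The sequence spaces $ces_p$, $1<p<\infty$, have the fixed point property (see Cui and Hudzik \cite{CH99}). In 2008 Astashkin and Maligranda \cite{AM08} proved that the function spaces $Ces_p(I)$ fail it on closed bounded convex sets. Kami\'nska and Kubiak \cite{KK12} showed that they are not dual spaces and lack the Radon--Nikodym property. Hardtke \cite{Ha15} obtained Opial-type inequalities in them, and Kiwerski, Kolwicz and Maligranda \cite[Proposition 7.5]{KKM21} showed that the extreme spaces $Ces_1[0,1]$ and $Ces_\infty$ fail the w-FPP. As far as we know, the w-FPP of $Ces_p(I)$ for $1<p<\infty$ has remained undecided. None of the positive results quoted above applies, and no criterion that survives small changes of the norm can apply. Indeed, on functions supported in a short interval the norm of $Ces_p$ is almost a multiple of the $L^1$-norm, so Alspach's map acts in $Ces_p$ with a Lipschitz constant arbitrarily close to $1$.

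We settle this problem in the affirmative. We work with the abstract Ces\`aro spaces $CX$ studied by Le\'snik and Maligranda \cite{LM15}, because there one can see which feature of $X$ decides the matter. Like Maurey, we follow the image of a segment joining two approximate fixed points $y_n$ and $y_m$. The new step is to replace the two end points, one at a time, by later terms of the same sequence. It turns out that, asymptotically, the value of the image at a point depends only on that point and on the values of $y_n$ and $y_m$ there. As a result, a fixed point free map produces an exactly flat piece of the unit sphere of the space itself, and not merely of its ultrapower. All our results assume that $X$ is uniformly monotone; we do not know what happens without this assumption.

Section 2 fixes the notation and recalls the tools. Section 3 contains the rigidity result, Theorem \ref{thm:rigid}, on which all the positive results depend.

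In Section 4 we deduce the w-FPP for the optimal domains of injective positive kernel operators acting into strictly convex spaces (Theorem \ref{thm:strict}). This covers $Ces_p(I)$, the Copson spaces and their weighted versions.

Section 5 treats symmetric $X$ without any convexity assumption. By Theorem \ref{thm:sym}, the space $CX$ then fails the w-FPP if and only if it contains $L^1[0,1]$ isometrically. Ces\`aro--Orlicz and Ces\`aro--Lorentz spaces are discussed in Section 6.

The Appendix shows that the criterion of Theorem \ref{thm:sym} is false for non-symmetric $X$.

\section{Definitions and basic facts}

All spaces are real, $I$ is $[0,1]$ or $[0,\infty)$, and $|B|$ is the Lebesgue measure of a set $B$. Convergence in measure means convergence in measure on each set of finite measure. A \emph{Banach ideal space} on $I$ is a Banach space $Z\subset L^0(I)$ such that $|f|\le |g|$ and $g\in Z$ imply $f\in Z$ and $\|f\|\le\|g\|$. Its bounded subsets are bounded in measure, and it contains a function $f_0\ge0$ whose support contains the supports of all its elements. The K\"othe dual is denoted by $Z'$. We refer to \cite{BS88}, \cite{LT79} and \cite{LM15} for this theory.

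The space $Z$ is \emph{uniformly monotone} if for each $\varepsilon>0$ there is $\delta(\varepsilon)>0$ such that
\begin{equation}\label{UM}
0\le e\le f,\quad \|f\|\le1,\quad \|e\|\ge\varepsilon\quad\Longrightarrow\quad \|f-e\|\le\|f\|-\delta(\varepsilon).
\end{equation}
Examples are the weighted $L^p$-spaces with $1\le p<\infty$ and all uniformly convex ideal spaces. A uniformly monotone space is \emph{strictly monotone}: if $0\le g\le f$ and $\|g\|=\|f\|$, then $g=f$. Its norm bounded increasing sequences converge in norm, so it is order continuous and has the Fatou property. Consequently $Z$ is separable, $Z^*=Z'$, the dominated convergence theorem holds in $Z$, and order intervals are weakly compact and weakly metrizable.

We say that $Z$ has \emph{property} (W) if
\[
0\le f_n\le f\in Z\ \text{ and }\ f_n\to g \text{ weakly}\quad\Longrightarrow\quad \|f_n\|\to\|g\|.
\]
The space $L^1$ has this property, while $L^p$ with $p>1$ does not.

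Let $Af(x)=\int_I k(x,t)f(t)\,dt$, where $k\ge0$ is measurable and $Af\ne0$ whenever $0\le f\neq0$. We call $A$ a \emph{positive kernel operator}. Its \emph{optimal domain} with respect to a Banach ideal space $X$ is
\[
AX=\{f\in L^0(I): A|f|\in X\},\qquad \|f\|_{AX}=\|A|f|\|_X .
\]
The Ces\`aro operator $Cf(x)=\frac1x\int_0^xf(t)\,dt$ gives the \emph{abstract Ces\`aro space} $CX$, and $Ces_p(I)=CL^p(I)$.

\begin{proposition}\label{prop:W}
If $X$ is uniformly monotone, then $AX$ is a uniformly monotone Banach ideal space with property {\rm (W)}.
\end{proposition}

\begin{proof}
By monotone convergence $AX$ inherits the Fatou property, so it is complete. Condition \eqref{UM} passes to $AX$ because $A$ is positive and additive.

Let $0\le f_n\le f\in AX$ and $f_n\to g$ weakly. On $\{f>0\}$ every weak$^*$ cluster point of $(f_n/f)$ in $L^\infty$ equals $g/f$, as we see by testing with $fw$, $w\in(AX)'$. Hence $f_n/f\to g/f$ weak$^*$. For almost every $x$ the function $k(x,\cdot)f$ is integrable, and so $Af_n(x)\to Ag(x)$. Since $Af_n\le Af\in X$, we get $Af_n\to Ag$ in $X$.
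\end{proof}

A Banach ideal space $X$ is \emph{symmetric} if the norm and membership in $X$ depend only on the nonincreasing rearrangement $F^*$ of $|F|$. For $F,G\ge0$ we write $F\prec G$ if $\int_0^\tau F^*\le\int_0^\tau G^*$ for all $\tau$. Equivalently,
\begin{equation}\label{HLP}
\int_I(F-\lambda)_+\le\int_I(G-\lambda)_+\quad\text{for all }\lambda>0 .
\end{equation}
If $X$ is symmetric with the Fatou property, then $F\prec G\in X$ implies $F\in X$ and $\|F\|_X\le\|G\|_X$ (see \cite[Chapter 2]{BS88}).

A map $T$ is \emph{nonexpansive} if $\|Tu-Tv\|\le\|u-v\|$. Suppose that $Z$ fails the w-FPP. By Zorn's lemma there are a weakly compact convex set $K\subset Z$ and a fixed point free nonexpansive map $T:K\to K$ such that $K$ has no proper nonempty closed convex $T$-invariant subset. After a translation and a dilation we have $0\in K$ and $\operatorname{diam}K=1$. A sequence $(x_n)$ in $K$ is an \emph{approximate fixed point sequence} if $\|Tx_n-x_n\|\to0$. The lemma of Goebel \cite{Go75} and Karlovitz \cite{Ka76} says that for every such sequence
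\begin{equation}\label{GK}
\lim_n\|x_n-u\|=1\quad\text{for all }u\in K.
\end{equation}
For $k\in\mathbb N$ and $u\in K$, let $R_ku$ be the unique solution $z\in K$ of $z=\frac1ku+(1-\frac1k)Tz$. This equation shows at once that $R_k$ is nonexpansive and that
\begin{equation}\label{res}
\|TR_ku-R_ku\|\le\frac1k,\qquad \|R_ku-u\|\le k\,\|Tu-u\| .
\end{equation}
In particular, approximate fixed point sequences exist.

\section{A rigidity theorem}

\begin{theorem}\label{thm:rigid}
Let $Z$ be a uniformly monotone Banach ideal space with property {\rm (W)} which fails the w-FPP. Then there is $h\in Z$, with $h\ge0$ and $\|h\|=1$, such that for every integer $N\ge2$ and every $\varepsilon>0$ one can find $g_1,\dots,g_N\ge0$ with
\begin{equation}\label{split}
h=g_1+\dots+g_N,\qquad \|g_j\|=\frac1N,\qquad \Big\|h-\max_{i<j}\,(g_i+g_j)\Big\|<\varepsilon .
\end{equation}
\end{theorem}

Thus the norm is exactly additive on the pieces $g_j$, while at most points nearly all of $h$ is carried by two of them.

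Throughout this section $K$ and $T$ are as in Section 2. We fix an approximate fixed point sequence $(y_n)$, a dense sequence $(u_j)$ in $K$ and a free ultrafilter on $\mathbb N$. Limits of sequences that are not known to converge are taken along this ultrafilter. The first two lemmas use uniform monotonicity in the spirit of \cite{Ma81} and \cite{ELOS83}.

\begin{lemma}\label{lem:equi}
There is a weakly compact convex set $\mathcal Q$ of nonnegative elements of $Z$ which contains every $f$ with $0\le f\le|u-v|$ for some $u,v\in K$, and on which the norm is weakly continuous. A sequence in $\mathcal Q$ which tends to $0$ in measure tends to $0$ in norm.
\end{lemma}

\begin{proof}
Put $u_0=\sum_{j\ge1}2^{-j}u_j\in K$. Choose norm one functionals $\phi_n\in Z'$ with $\phi_n(y_n-u_0)=\|y_n-u_0\|$. These numbers tend to $1$ by \eqref{GK}, and $\phi_n(y_n-u_j)\le1$ for all $j$. Hence $\phi_n(y_n-u_j)\to1$ for each $j$, and by density $\phi_n(y_n-u)\to1$ for each $u\in K$. Let $w\in Z'$ be the weak$^*$ limit of $|\phi_n|$.

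Let $u\in K$ and $0\le e\le|u|$, $e\ne0$. The functions $f_n=\frac12(|y_n-u|+|y_n|)$ satisfy $f_n\ge e/2$, $\|f_n\|\le1$ and $|\phi_n|(f_n)\to1$. Therefore $\lim_n\|f_n-e/2\|\ge1-\frac12\int ew$, and \eqref{UM} gives
\begin{equation}\label{wcontrol}
\int ew\ge2\,\delta(\|e\|/2).
\end{equation}
The set $wK$ is weakly compact in $L^1$. By the Dunford--Pettis theorem,
\[
\sup_{u\in K}\int(|u|-\lambda f_0)_+\,w\to0\quad\text{as }\lambda\to\infty .
\]
Together with \eqref{wcontrol} this shows that
\[
\varepsilon(\lambda):=\sup_{u,v\in K}\|(|u-v|-\lambda f_0)_+\|\to0\quad\text{as }\lambda\to\infty .
\]

Let $\mathcal Q$ consist of all $0\le f\in Z$ such that $\|(f-\lambda f_0)_+\|\le\varepsilon(\lambda)$ for every $\lambda>0$. This set is closed and convex, and it lies within distance $\varepsilon(\lambda)$ of the weakly compact interval $[0,\lambda f_0]$. Hence it is weakly compact. Suppose that $f_n\to f$ weakly in $\mathcal Q$, and let $g$ be the weak limit of $\min(f_n,\lambda f_0)$. Then $\|f-g\|\le\varepsilon(\lambda)$, and (W) gives $\big|\lim_n\|f_n\|-\|f\|\big|\le2\varepsilon(\lambda)$ for every $\lambda$. This proves the weak continuity. The last assertion follows from dominated convergence applied to $\min(f_n,\lambda f_0)$.
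\end{proof}

Let $a=\sup_ju_j$ and $b=\inf_ju_j$, where infinite values are allowed. Then $b\le u\le a$ a.e.\ for each $u\in K$. Put $\Omega=\{0<a-b<\infty\}$. On $\Omega$ define
\[
d=a-b,\qquad \hat u=\frac{u-b}{d}\in[0,1]\quad(u\in K).
\]
Products with $d$ are understood to be zero outside $\Omega$.

\begin{lemma}\label{lem:two}
If $(x_n)$ is any approximate fixed point sequence in $K$, then $\hat x_n(1-\hat x_n)\to0$ in measure on $\Omega$, and $x_n\chi_{I\setminus\Omega}$ converges in norm.
\end{lemma}

\begin{proof}
For $u,v\in K$ consider
\begin{align*}
e_n(u,v)&=\tfrac12\big(|x_n-u|+|x_n-v|\big)-\big|x_n-\tfrac{u+v}2\big|\\
&=\min\big(x_n-\min(u,v),\ \max(u,v)-x_n\big)_+ .
\end{align*}
By \eqref{GK} and \eqref{UM}, $\|e_n(u,v)\|\to0$. Put $a_k=\max_{j\le k}u_j$ and $b_k=\min_{j\le k}u_j$. For each $k$ we get
\[
\min(x_n-b_k,\ a_k-x_n)_+\le\sum_{i,j\le k}e_n(u_i,u_j)\to0\quad\text{in measure}.
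\]
Since $a_k\uparrow a$ and $b_k\downarrow b$, it follows that
\[
\min(\arctan x_n-\arctan b,\ \arctan a-\arctan x_n)\to0\quad\text{in measure}.
\]
On $\Omega$ this is the first assertion.

The sequence $(x_n)$ is bounded in measure, so it cannot approach an infinite end point. Thus at almost every point outside $\Omega$ either $a=b$ or exactly one of $a,b$ is finite, and $(x_n)$ converges there in measure to the finite end point. By Lemma \ref{lem:equi}, $(x_n\chi_{I\setminus\Omega})$ is a Cauchy sequence in $Z$.
\end{proof}

We shall use families depending on some of the four indices $n,m,n',m'$. Write
\[
\E=\lim_n\lim_m\lim_{n'}\lim_{m'},
\]
always in this order. The limits are weak limits for families in $K$ or $\mathcal Q$, and weak$^*$ limits for bounded families in $L^\infty(\Omega)$. The two meanings are compatible: for instance, $\E|u-v|=d\,\E|\hat u-\hat v|$ on $\Omega$ for families $u,v$ in $K$. This follows by integrating over sets $B\subset\Omega$ of finite measure such that $\chi_B\in Z'$ and $a,b$ are bounded on $B$. By Lemma \ref{lem:equi},
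\begin{equation}\label{normE}
\big\|\,\E|u-v|\,\big\|=\lim_n\lim_m\lim_{n'}\lim_{m'}\|u-v\| .
\end{equation}

Let $\eta_n$ be the characteristic function of $\{\hat y_n>1/2\}\subset\Omega$, and put
\[
\theta=\E\,\eta_n,\qquad q=\theta(1-\theta).
\]
By Lemma \ref{lem:two}, $\hat y_n-\eta_n\to0$ in measure, so $\hat y_n$ may be replaced by $\eta_n$ under $\E$. The same lemma, with \eqref{GK} and \eqref{normE}, gives
\begin{equation}\label{defh}
h:=\E|y_n-y_m|=2dq,\qquad \|h\|=1 .
\end{equation}
The next lemma is the main step.

\begin{lemma}\label{lem:local}
Let $S:K\to K$ be nonexpansive with $\|Sy_n-y_n\|\to0$. Let $0\le\tau\le1$ and $z_{nm}=S((1-\tau)y_n+\tau y_m)$. Then
\begin{equation}\label{local}
\E\big[\,|\hat z_{nm}-\hat z_{nm'}|\,\chi_{\{\eta_m=\eta_{m'}\}}\big]=0,\qquad
\E\big[\,|\hat z_{nm'}-\hat z_{n'm'}|\,\chi_{\{\eta_n=\eta_{n'}\}}\big]=0 .
\end{equation}
Consequently, the functions
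\[
P=\E\big[\hat z_{nm}\,\eta_m(1-\eta_n)\big],\qquad Q=\E\big[(1-\hat z_{nm})\,\eta_n(1-\eta_m)\big]
\]
lie between $0$ and $q$ and satisfy
\begin{equation}\label{var}
\max\big(P(q-P),\ Q(q-Q)\big)\le\E\big[\hat z_{nm}(1-\hat z_{nm})\big].
\end{equation}
\end{lemma}

\begin{proof}
Put $\bar z=\E z_{nm}\in K$, $\zeta=\E\hat z_{nm}$ and
\[
\kappa=2\big(\E[\eta_m\hat z_{nm}]-\theta\zeta\big).
\]
For $\eta\in\{0,1\}$ and $0\le t\le1$ we have $|\eta-t|=\eta+t-2\eta t$. Hence
\[
\E|\eta_m-\zeta|=\E|\eta_m-\hat z_{nm}|+\kappa\quad\text{on }\Omega .
\]
Outside $\Omega$ the sequence $(y_m)$ converges in norm to some $c$, and there $|c-\bar z|\le\E|c-z_{nm}|$. Thus on the whole of $I$
\[
\E|y_m-\bar z|\le\E|y_m-z_{nm}|+d|\kappa| .
\]
The left side has norm $1$ by \eqref{GK} and \eqref{normE}. The first term on the right has norm at most $1-\tau$, because $\|y_m-z_{nm}\|\le\|y_m-Sy_m\|+1-\tau$. Therefore
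\begin{equation}\label{kappa}
\|d\kappa\|\ge\tau .
\end{equation}

Taking the limits in the prescribed order, we find that $\E[\hat z_{nm}\eta_{m'}]=\E[\hat z_{nm'}\eta_m]=\theta\zeta$. So
\[
\E\big[(\hat z_{nm}-\hat z_{nm'})(\eta_m-\eta_{m'})\big]=\kappa .
\]
If $e$ denotes the first expression in \eqref{local}, it follows that $\E|\hat z_{nm}-\hat z_{nm'}|\ge|\kappa|+e$. But $\|z_{nm}-z_{nm'}\|\le\tau$, so \eqref{normE} and \eqref{kappa} give
\[
\|d(|\kappa|+e)\|\le\tau\le\|d\kappa\| .
\]
Strict monotonicity yields $e=0$.

For the second equality in \eqref{local} put $\kappa'=2(\E[\eta_n\hat z_{nm}]-\theta\zeta)$. As above,
\[
\E|y_n-\bar z|\le\E|y_n-z_{nm}|+d|\kappa'| .
\]
Since $\|y_n-z_{nm}\|\le\|y_n-Sy_n\|+\tau$, we get $\|d\kappa'\|\ge1-\tau$. Moreover, $\E[\hat z_{nm'}\eta_{n'}]=\E[\hat z_{n'm'}\eta_n]=\theta\zeta$, so that
\[
\E\big[(\hat z_{nm'}-\hat z_{n'm'})(\eta_n-\eta_{n'})\big]=\kappa' .
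\]
As $\|z_{nm'}-z_{n'm'}\|\le1-\tau$, strict monotonicity again finishes the argument.

Now let $\xi=\eta_m(1-\eta_n)$ and $\xi'=\eta_{m'}(1-\eta_{n'})$. Then $\E\xi=q$, whence $0\le P\le q$. Where $\xi\xi'=1$ we have $\eta_m=\eta_{m'}$ and $\eta_n=\eta_{n'}$. So \eqref{local} and the triangle inequality give
\[
\E\big[\xi\xi'\,|\hat z_{nm}-\hat z_{n'm'}|\big]=0 .
\]
Using the inequality $t(1-t')\le t(1-t)+|t-t'|$ for $t,t'\in[0,1]$, we obtain
\[
P(q-P)=\E\big[\xi\hat z_{nm}\cdot\xi'(1-\hat z_{n'm'})\big]\le\E\big[\hat z_{nm}(1-\hat z_{nm})\big].
\]
The proof for $Q$ is the same, with $\eta_n(1-\eta_m)$ in place of $\xi$ and $1-\hat z$ in place of $\hat z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
We take $h$ from \eqref{defh} and fix $N$ and $k$. By \eqref{res}, Lemma \ref{lem:local} applies to $S=R_k$. Denote by $z^j_{nm}$, $P_j$ and $Q_j$ the objects corresponding to $\tau=j/N$, $0\le j\le N$. Since $\|R_ky_n-y_n\|\to0$, we have $P_0=Q_0=0$ and $P_N=Q_N=q$. Define
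\[
g_j=d\,\big(|P_j-P_{j-1}|+|Q_j-Q_{j-1}|\big),\qquad j=1,\dots,N .
\]
The functions $\eta_m(1-\eta_n)$ and $\eta_n(1-\eta_m)$ have disjoint supports, so $g_j\le\E|z^j_{nm}-z^{j-1}_{nm}|$. Thus $\|g_j\|\le1/N$ by \eqref{normE}. On the other hand, $\sum_jg_j\ge2dq=h$ and $\|h\|=1$. By strict monotonicity, $\sum_jg_j=h$ and $\|g_j\|=1/N$ for all $j$.

Put
\[
\rho_k=\max_{0\le j\le N}\Big(\E\big[\hat z^j_{nm}(1-\hat z^j_{nm})\big]\Big)^{1/2}.
\]
By \eqref{var}, at almost every point of $\Omega$ the numbers $P_0,\dots,P_N$ pass from $0$ to $q$ while staying within $\rho_k$ of the set $\{0,q\}$. Hence one of the increments $|P_j-P_{j-1}|$ is at least $q-2\rho_k$. The same is true for the numbers $Q_j$. Therefore
\begin{equation}\label{error}
0\le h-\max_{i<j}\,(g_i+g_j)\le\min(h,\ 4d\rho_k).
\end{equation}

Let $\mu$ be a probability measure on $\Omega$ equivalent to the Lebesgue measure. Lemma \ref{lem:two} holds for every approximate fixed point sequence, so
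\[
\omega_k:=\sup\Big\{\int_\Omega\hat u(1-\hat u)\,d\mu:\ u\in K,\ \|Tu-u\|\le\frac1k\Big\}\to0 .
\]
All the points $z^j_{nm}$ lie in the range of $R_k$. By \eqref{res} this gives $\int\rho_k^2\,d\mu\le(N+1)\omega_k$. Thus $\rho_k\to0$ in measure, and by dominated convergence the right side of \eqref{error} has norm less than $\varepsilon$ for large $k$.
\end{proof}

\section{The strictly convex case}

\begin{theorem}\label{thm:strict}
Let $X$ be a uniformly monotone and strictly convex Banach ideal space on $I$. If a positive kernel operator $A$ is injective on $AX$, then $AX$ has the w-FPP. In particular, $CX$ has the w-FPP.
\end{theorem}

\begin{proof}
Suppose not. By Proposition \ref{prop:W} we may apply Theorem \ref{thm:rigid} with $N=3$ and $\varepsilon=1/3$. We get $\|Ag_j\|_X=1/3$ and $\|\sum_jAg_j\|_X=1$. Strict convexity forces $Ag_1=Ag_2=Ag_3$, so $g_j=h/3$ for all $j$. Then $h-\max_{i<j}(g_i+g_j)=h/3$, which contradicts \eqref{split}.

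The operator $C$ is injective because $f(x)=(xCf(x))'$ a.e.
\end{proof}

\begin{corollary}\label{cor:ces}
For $1<p<\infty$ the spaces $Ces_p[0,1]$ and $Ces_p[0,\infty)$ have the w-FPP. So do the weighted Ces\`aro spaces $C(L^p(w))$ and the weighted Copson spaces $C^*(L^p(w))$ for every weight $w$, where $C^*f(x)=\int_{I\cap[x,\infty)}f(t)\,\frac{dt}t$.
\end{corollary}

In view of \cite[Proposition 7.5]{KKM21}, the space $Ces_p[0,1]$ has the w-FPP if and only if $1<p<\infty$.

\begin{remark}
There is no slack in Corollary \ref{cor:ces}. If $f$ is supported in $[s,t]\subset(0,1)$, then
\[
\|f\|_{L^1}\,\big\|x^{-1}\chi_{I\cap[t,\infty)}\big\|_{L^p}\le\|f\|_{Ces_p}\le\|f\|_{L^1}\,\big\|x^{-1}\chi_{I\cap[s,\infty)}\big\|_{L^p}.
\]
Alspach's map is an isometry of a weakly compact convex subset of $L^1$. Transplant it to $L^1[s,t]$ with $t$ close to $s$. For each $\varepsilon>0$ we obtain a fixed point free self-map of a weakly compact convex subset of $Ces_p(I)$ all of whose iterates are $(1+\varepsilon)$-Lipschitz.
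\end{remark}

\section{The symmetric case}

\begin{theorem}\label{thm:sym}
Let $X$ be a uniformly monotone symmetric space on $I=[0,1]$ or $I=[0,\infty)$. The following conditions are equivalent:
\begin{itemize}
\item[$(a)$] $CX$ fails the w-FPP;
\item[$(b)$] $CX$ contains a subspace isometric to $L^1[0,1]$;
\item[$(c)$] $CX$ contains a sublattice which is lattice isometric to $L^1[0,1]$.
\end{itemize}
\end{theorem}

The copy of $L^1$ will be obtained by cutting one function $f$ into parts which the operator $C$ can hardly distinguish from multiples of $f$. For an interval $J=[l,r]$ with $0<l<r<\sup I$ put
\[
V_J=\Big[\frac1r\int_0^lf,\ \frac1l\int_0^rf\Big].
\]

\begin{lemma}\label{lem:cut}
Let $f,w\ge0$ be such that $fw\in L^1(I)$ and $Cf$ is finite a.e. Let $\mathcal J$ be a countable family of non-overlapping intervals as above, and suppose that $f=0$ a.e.\ outside their union. Then there is a linear map $\xi\mapsto f_\xi$ from the dyadic step functions on $[0,1]$ into $L^0(I)$, with $|f_\xi|=f_{|\xi|}$, such that whenever $\xi\ge0$ and $\int_0^1\xi=1$:
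\begin{itemize}
\item[$(i)$] $\int_If_\xi w=\int_Ifw$;
\item[$(ii)$] $Cf_\xi=Cf$ outside the union of $\mathcal J$;
\item[$(iii)$] on each $J\in\mathcal J$ the functions $Cf_\xi$ and $Cf$ take values in $V_J$ and have the same integral.
\end{itemize}
\end{lemma}

\begin{proof}
On each $J=[l,r]\in\mathcal J$ consider the nonatomic vector measure
\[
\nu_J(B)=\Big(\int_Bf,\ \int_Bf(t)\ln\frac rt\,dt,\ \int_Bfw\Big).
\]
By Lyapunov's convexity theorem every measurable subset of $J$ splits into two parts of equal $\nu_J$-measure. Repeating this, we attach to each dyadic interval $D\subset[0,1]$ a set $B_{J,D}\subset J$ with $\nu_J(B_{J,D})=|D|\,\nu_J(J)$. Here $B_{J,[0,1]}=J$, and the sets attached to the two halves of $D$ form a partition of $B_{J,D}$. Put $f_{\chi_D}=f\sum_J\chi_{B_{J,D}}$ and extend linearly.

If $\xi\ge0$ and $\int\xi=1$, then none of the three integrals over $J$ changes when $f$ is replaced by $f_\xi$. The third one gives $(i)$. The first one shows that $\int_0^xf_\xi=\int_0^xf$ unless $x$ is interior to some $J$. This gives $(ii)$ and the assertion about $V_J$. Finally, by Fubini's theorem,
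\[
\int_JCf_\xi=\ln\frac rl\int_0^lf+\int_Jf_\xi(t)\ln\frac rt\,dt=\int_JCf .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
Clearly $(c)$ implies $(b)$, and $(b)$ implies $(a)$ by Alspach's example. Assume $(a)$. Take $h$ from Theorem \ref{thm:rigid}, and for each $N\ge3$ take pieces $g_{N,1},\dots,g_{N,N}$ satisfying \eqref{split} with $\varepsilon=2^{-N}$. Then
\begin{equation}\label{ae}
h-\max_{i<j}\,(g_{N,i}+g_{N,j})\to0\quad\text{a.e.}
\end{equation}
The functions $G_{N,j}=Cg_{N,j}$ are locally absolutely continuous in the interior of $I$, and $xG_{N,j}'=g_{N,j}-G_{N,j}$ a.e.

\smallskip
\emph{Step 1. For almost every $x$ with $h(x)>0$, the numbers $G'_{N,j}(x)$ take both signs.}

If $x<x'$ are interior points of $I$ and $g\ge0$, then $Cg\ge\frac x{x'}Cg(x)$ on $[x,x']$. Since $\|G_{N,j}\|_X=1/N$, it follows that $\max_jG_{N,j}(x)\to0$ as $N\to\infty$.

For almost every $x$ with $h(x)>0$ we have $Ch(x)>0$ and \eqref{ae} holds. For large $N$, one of the two largest values $g_{N,j}(x)$ then exceeds $h(x)/3$, and the corresponding derivative is positive. The remaining $N-2$ indices satisfy $\sum g_{N,j}(x)\to0$ and $\sum G_{N,j}(x)\to Ch(x)$. So for large $N$ one of their derivatives is negative.

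\smallskip
\emph{Step 2. A function with room to spare.}

For coefficients $c_{N,j}\in[2^{-N},2^{1-N}]$ put
\[
f=\sum_{N,j}c_{N,j}\,g_{N,j},\qquad F=Cf,\qquad \overline F=\sum_{N,j}c_{N,j}\,G_{N,j}^* .
\]
Then $h/4\le f\le h/2$, and $F'=\sum c_{N,j}G'_{N,j}$ a.e., the series being absolutely convergent. Choose the coefficients independently and uniformly at random. By Step 1, for almost every $x$ with $h(x)>0$ the sum vanishes with probability zero. By Fubini's theorem we can fix the coefficients so that $F'\ne0$ a.e.\ on $\{f>0\}$.

Let $0\le w\in(CX)'$ have norm one and satisfy $\int hw=1$. Then $\int g_{N,j}w=1/N$ for all $N$ and $j$. Hence
\begin{equation}\label{norms}
\|\overline F\|_X\le\sum_{N,j}\frac{c_{N,j}}N=\int fw=\|f\|_{CX}=\|F\|_X .
\end{equation}
The function $\overline F$ is nonincreasing and $F\prec\overline F$. Thus
\[
\Delta(\lambda)=\int_I(\overline F-\lambda)_+-\int_I(F-\lambda)_+\ge0\qquad(\lambda>0).
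\]
Both integrals are finite, because $X$ is symmetric and order continuous. So $\Delta$ is continuous on $(0,\infty)$. We claim that
\begin{equation}\label{slack}
\Delta(F(x))>0\quad\text{for almost every $x$ with }f(x)>0 .
\end{equation}

Take a point $x$ at which $\lambda:=F(x)>0$, $F'(x)\ne0$, all $G_{N,j}$ are differentiable, and the conclusion of Step 1 holds. Suppose that $\Delta(\lambda)=0$. With $B=\{F>\lambda\}$ we get
\[
\int_BF-\lambda|B|=\int_I(\overline F-\lambda)_+\ge\int_0^{|B|}\overline F-\lambda|B| .
\]
Each $G=G_{N,j}$ satisfies $\int_BG\le\int_0^{|B|}G^*$, so equality must hold for all of them. Therefore $G(s)\ge G(s')$ for almost all $s\in B$ and $s'\notin B$. By continuity this holds for all interior points $s,s'$ of $I$ with $F(s)>\lambda>F(s')$. Comparing the values at $x+t$ and $x-t$ for small $t>0$, we obtain $G'(x)F'(x)\ge0$ for every $G=G_{N,j}$. This contradicts Step 1, and \eqref{slack} is proved.

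\smallskip
\emph{Step 3. The copy of $L^1$.}

Let $U$ be the set of interior points $x$ of $I$ with $F(x)>0$ and $\Delta(F(x))>0$. This set is open, and $f=0$ a.e.\ outside it by \eqref{slack}. The interval $V_J$ contains $F(J)$. On a compact subinterval of $U$ its length tends to $0$ uniformly as $|J|\to0$. Hence $U$ is the union of a countable family $\mathcal J$ of non-overlapping intervals $J=[l,r]$ such that
\[
V_J\subset(0,\infty)\qquad\text{and}\qquad |V_J|\le(1+r)^{-2}\min_{V_J}\Delta .
\]
Apply Lemma \ref{lem:cut}, and let $\xi\ge0$, $\int\xi=1$ and $\lambda>0$. If $\lambda\notin V_J$, then $t\mapsto(t-\lambda)_+$ is affine on $V_J$. By $(iii)$, the functions $(Cf_\xi-\lambda)_+$ and $(F-\lambda)_+$ then have the same integral over $J$. If $\lambda\in V_J$, these integrals differ by at most
\[
|J|\,|V_J|\le\Delta(\lambda)\int_J\frac{dx}{(1+x)^2}.
\]
Summing over $J$ and using $(ii)$, we get
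\[
\int_I(Cf_\xi-\lambda)_+\le\int_I(F-\lambda)_++\Delta(\lambda)=\int_I(\overline F-\lambda)_+ .
\]
By \eqref{HLP} this means that $Cf_\xi\prec\overline F$. Now \eqref{norms} and $(i)$ give
\[
\|f\|_{CX}=\int f_\xi w\le\|f_\xi\|_{CX}\le\|\overline F\|_X\le\|f\|_{CX}.
\]
Since $|f_\xi|=f_{|\xi|}$, we have $\|f_\xi\|_{CX}=\|f\|_{CX}\|\xi\|_{L^1}$ for all dyadic step functions $\xi$. Thus $\xi\mapsto f_\xi/\|f\|_{CX}$ extends to a lattice isometry of $L^1[0,1]$ into $CX$.
\end{proof}

\section{Applications}

Let $\Phi:[0,\infty)\to[0,\infty)$ be convex and vanish only at $0$. Assume the $\Delta_2$-condition $\sup_{t>0}\Phi(2t)/\Phi(t)<\infty$. The Orlicz space $L^\Phi[0,\infty)$ with the Luxemburg norm is then uniformly monotone, and it is strictly convex if $\Phi$ is strictly convex (see \cite{Ku92} and \cite{Ch96}). By \cite[Theorem 1]{LM15}, the Ces\`aro--Orlicz space $CL^\Phi$ is nontrivial exactly when $\int_1^\infty\Phi(1/x)\,dx<\infty$.

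\begin{theorem}\label{thm:orlicz}
Let $\Phi$ satisfy the $\Delta_2$-condition and let $CL^\Phi[0,\infty)\ne\{0\}$. Then $CL^\Phi[0,\infty)$ has the w-FPP if and only if $\Phi$ is strictly convex.
\end{theorem}

\begin{proof}
Sufficiency follows from Theorem \ref{thm:strict}. Suppose that $\Phi$ is affine on $[cs,c/s]$ for some $c>0$ and $0<s<1$. Put $f=c\chi_{(0,r)}$, where $r$ is chosen so that
\[
\int_0^\infty\Phi(Cf)=r\Big(\Phi(c)+\int_1^\infty\Phi(c/x)\,dx\Big)=1 .
\]
Apply Lemma \ref{lem:cut} with $w=0$ to the intervals $J=[rs^{i+1},rs^i]$, $i\ge0$. For each of them $V_J=[cs,c/s]$. By $(ii)$ and $(iii)$, $\int\Phi(Cf_\xi)=1$ whenever $\xi\ge0$ and $\int\xi=1$. So $\xi\mapsto f_\xi$ extends to an isometry of $L^1[0,1]$ into $CL^\Phi$.
\end{proof}

A single affine piece of $\Phi$ therefore destroys the w-FPP of $CL^\Phi$, even when $L^\Phi$ is reflexive. On the other hand, strict convexity of $X$ is not necessary in general.

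\begin{corollary}\label{cor:K}
Let $X$ be a uniformly monotone symmetric space in which $F\prec G$ and $\|F\|_X=\|G\|_X$ imply $F^*=G^*$. Then $CX$ has the w-FPP.
\end{corollary}

\begin{proof}
Otherwise Step 2 in the proof of Theorem \ref{thm:sym} gives $F\prec\overline F$ with equal norms, by \eqref{norms}, and with $F^*\ne\overline F$, by \eqref{slack}.
\end{proof}

\begin{remark}
Consider the Lorentz space $\Lambda_\varphi$ on $[0,\infty)$, with the norm $\int_0^\infty F^*\,d\varphi$. Here $\varphi$ is increasing and strictly concave, $\varphi(0^+)=0$, and $\inf_{t>0}\varphi(2t)/\varphi(t)>1$. This space is uniformly monotone \cite{HK95}. Its norm equals
\[
\int_0^\infty\Big(\int_0^tF^*\Big)\,d(-\varphi')(t)+\varphi'(\infty)\|F\|_{L^1},
\]
and the measure $d(-\varphi')$ charges every interval. So Corollary \ref{cor:K} shows that $C\Lambda_\varphi$ has the w-FPP.

In particular, this holds for $\varphi(t)=t^{1/p}$, $1<p<\infty$. For this $\varphi$ the space $C\Lambda_\varphi$ coincides, up to equivalence of norms, with the weighted space $L^1(t^{1/p-1})$ (see \cite{DS07} and \cite[Theorem 8]{LM15}).
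\end{remark}

\section{Appendix}

We show that Theorem \ref{thm:sym} fails without symmetry. The map below is a smooth variant of Alspach's map.

\begin{theorem}\label{thm:example}
There is a uniformly monotone Banach ideal space $X$ on $[0,1]$ such that $CX$ fails the w-FPP but contains no isometric copy of $l^1_2$, and hence none of $L^1[0,1]$.
\end{theorem}

\begin{proof}
\emph{The map.} For $1$-periodic functions put
\begin{gather*}
B\psi(t)=\psi(2t),\qquad L\psi(t)=\tfrac12\big(\psi(\tfrac t2)+\psi(\tfrac{t+1}2)\big),\\
D\psi(t)=\psi(t)-3\psi(t+\tfrac12).
\end{gather*}
Then $L$ is the adjoint of $B$, and $L(\psi\,Bv)=v\,L\psi$. The operator $L$ annihilates $\cos2\pi t$. Moreover, $L^k\psi\to\int_0^1\psi$ in $L^1[0,1]$, as one checks on trigonometric polynomials.

On the weakly compact convex set $K=\{u\in L^1[0,1]:|u|\le1,\ \int u=0\}$ define
\[
Tu=Bu+\tfrac14\cos(2\pi t)\big(1-(Bu)^2\big).
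\]
We have $|Tu|\le1$ and $LTu=u$, so $T$ maps $K$ into $K$. A fixed point would satisfy $Lu=u$, hence $u=0$, whereas $T0\ne0$. For $u,v\in K$,
\[
|Tu-Tv|=B|u-v|\cdot\big(1-\tfrac14\cos(2\pi t)\,B(u+v)\big),
\]
and the last factor lies in $[\frac12,\frac32]$. Therefore
\begin{equation}\label{TuTv}
L|Tu-Tv|=|u-v|,\qquad D|Tu-Tv|\le0 .
\end{equation}

\smallskip
\emph{The norm.} Let $(\alpha_j)$ be a sequence of smooth nonnegative periodic functions which is dense among the continuous nonnegative periodic ones. For $k\ge0$ put $v_{kj}=B^kD\alpha_j$ and
\[
\gamma_{kj}(\psi)=\int_0^1\psi\,v_{kj}=\int_0^1\alpha_j\,DL^k\psi .
\]
Let $s(x)=2x-x^2$ and $w_{kj}(x)=2(1-x)\,v_{kj}(s(x))$. Choose $c_{kj}>0$ with $c_{k+1,j}\le c_{kj}$ and $\sum_{k,j}c_{kj}^2\|w_{kj}'\|_\infty^2\le1$.

On $X=\{G:\int_0^1x|G(x)|\,dx<\infty\}$ consider the functionals
\[
\Gamma(G)=2\in\!\!\!\!\!\!\phant{}
\]
\end{proof}
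\end{document}
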